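# Lie bialgebras without locally compact quantizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantization of Lie bialgebras by locally compact quantum groups, assuming the correspondence principle with its usual remainder $O(\hbar^2)$. We prove that monodromy of the dressing action is an obstruction. As a consequence, certain three-dimensional Lie bialgebras, and all complex simple Lie algebras of rank at least two with the Drinfeld–Jimbo cobracket, cannot be quantized, whichever Lie group is chosen to integrate them. For a large class of complex split extensions, we show that there is no other obstruction.

## 1. Introduction

Answering a question of Drinfeld, Etingof and Kazhdan proved in [EK] that every Lie bialgebra has a *formal quantization*. The corresponding analytic problem asks, for a given real Lie bialgebra $\mathfrak g$, for the following data:

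- a Poisson–Lie group $G$ with tangent Lie bialgebra $\mathfrak g$, not necessarily connected or simply connected,
- a family of *locally compact quantum groups*, in the sense of Kustermans and Vaes [KV], with classical limit $G$.

The freedom to choose $G$ matters. Woronowicz showed in [W] that the relations of quantum $SU(1,1)$ admit no operator algebraic coproduct, but Koelink and Kustermans [KK], following Korogodsky, constructed a quantum group after adding a second component. For more recent constructions, see [BGNT, DJM].

When $\mathfrak g$ is an abelian extension, one looks for the quantum group among the *cocycle bicrossed products* [M, BS, VV1, BSV1]. Vaes and Vainerman [VV2] carried this out in low dimensions and found matched pairs of Lie algebras that cannot be exponentiated. Baaj, Skandalis and Vaes [BSV2] explained through Kac cohomology why certain cocycles cannot be exponentiated either. These results exclude one construction, and Woronowicz's theorem excludes one presentation of one group. As far as we know, it has remained open whether some Lie bialgebra has no operator algebraic quantization at all.

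We prove that such Lie bialgebras exist. Our main result, Theorem 3.3, says that *if a Poisson–Lie group has a quantization, then small loops in the dual group have no monodromy for the dressing action*. It follows that no Poisson–Lie group with one of the following tangent Lie bialgebras has a quantization:

- the three-dimensional real Lie bialgebra given by
$$[H,X]=X+Y,\quad [H,Y]=Y-X,\quad [X,Y]=0,$$
$$\delta(H)=0,\quad \delta(X)=H\wedge(X-Y),\quad \delta(Y)=H\wedge(X+Y),$$
- any complex simple Lie algebra of rank at least two with the Drinfeld–Jimbo cobracket, regarded as a real Lie bialgebra.

In the complex case, under a mild assumption on the centre, a connected group can only be quantized if it forms a matched pair with its dual (Corollary 4.2). For complex split extensions the condition is also sufficient: some quantization exists if and only if the bicrossed product does (Corollary 5.2). We also find that Woronowicz's double cover is the largest cover of $E(2)$ that can be quantized.

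A negative result depends on the definition of a quantization, so we keep ours weak (Definition 2.3). It involves no generators, antipode, Haar weights or continuity in $\hbar$. In one respect it is stronger than Rieffel's strict quantization [R] of the smooth compactly supported functions: the remainder in Dirac's commutator condition must be $O(\hbar^2)$ rather than $o(\hbar)$. This holds for Weyl and Berezin–Toeplitz quantization, and whenever the deformed product has an asymptotic expansion to second order. We do not know whether our results remain true with $o(\hbar)$.

The idea that the global geometry of the double governs existence on the operator level goes back to Zakrzewski [Z]. The monodromy we use is the one in Palais' globalization theory [P] and in Nelson's example of non-commuting flows [N]. The analytic tools of Section 3 (Egorov's theorem, a homotopy formula and a displacement estimate) are those used by Charles and Polterovich [CP] on closed symplectic manifolds. The new point is to transport them through the coproduct, where the flows are incomplete.

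## 2. Preliminaries

Lie algebras are finite-dimensional. Lie groups are second countable and need not be connected. We write $\otimes$ for the von Neumann algebraic tensor product.

**Definition 2.1** ([BSV2], Definition 2.1). Closed subgroups $G_1,G_2$ of a locally compact group $H$ form a *matched pair* if they intersect trivially and $G_1G_2$ is conull. On $G_1G_2$ we write $x=p_1(x)p_2(x)$, with $p_i(x)\in G_i$. ▲

If $H$ is a Lie group, then $G_1G_2$ is open, $p_1,p_2$ are smooth and $\mathfrak h=\mathfrak g_1\oplus\mathfrak g_2$ ([VV2], Proposition 2.2). Any such vector space decomposition of a Lie algebra into two subalgebras is called a *matched pair of Lie algebras*.

**Notation 2.2.** Let $\mathfrak h=\mathfrak g_1\oplus\mathfrak g_2$ be a matched pair of Lie algebras, with projections $\operatorname{pr}_i$. Let $G_1$ be a Lie group with Lie algebra $\mathfrak g_1$, whose adjoint representation extends to an action $\operatorname{Ad}$ by automorphisms of $\mathfrak h$ integrating $\operatorname{ad}$. For $y\in\mathfrak g_2$, we define a vector field on $G_1$ by
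$$\rho_y(g)=g\cdot \operatorname{pr}_1(\operatorname{Ad}_{g^{-1}}y).\tag{2.1}$$

These vector fields are usually incomplete. Their integral curves are obtained by factorization. Suppose that $\varphi_i:G_i\to H$ integrate the inclusions $\mathfrak g_i\subset\mathfrak h$. Let $u,v$ be smooth paths in $G_2$, let $g$ be a smooth path in $G_1$ and let $x\in H$. Differentiating, we find that
$$\varphi_2(u(t))\,x=\varphi_1(g(t))\,\varphi_2(v(t))\quad\Longrightarrow\quad \dot g=\rho_{\dot uu^{-1}}(g).\tag{2.2}$$

We recall some facts on Poisson–Lie groups from [L, LW]. Let $(G,\pi)$ be such a group, with multiplication $m$. Then $\pi(e)=0$, and $\mathfrak g^*$ is a Lie algebra with $[d_ef,d_ek]=d_e\{f,k\}$. The double $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ and the group $G$ are as in Notation 2.2. The vector fields (2.1) form the *dressing action*, and
$$\rho_\xi=\pi(\,\cdot\,,\xi^R)\qquad(\xi\in\mathfrak g^*),\tag{2.3}$$
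where $\xi^R$ is the right invariant extension of $\xi$. A complex Lie bialgebra is regarded as a real one by taking the real part of the invariant form on $\mathfrak d$.

Using charts and Fourier series, every $h\in C_c^\infty(G\times G)$ can be written as an absolutely convergent sum $\sum f_j\otimes k_j$, with all supports in a fixed compact set. By the kernel theorem, a continuous linear map $Q:C_c^\infty(G)\to M$ determines a continuous linear map
$$Q^{(2)}:C_c^\infty(G\times G)\to M\otimes M,\qquad Q^{(2)}(f\otimes k)=Q(f)\otimes Q(k).$$

**Definition 2.3.** A *quantization* of $G$ consists of a set $I\subset(0,\infty)$ accumulating at $0$ and, for every $\hbar\in I$,

- a von Neumann algebra $M$,
- a unital $*$-homomorphism $\Delta:M\to M\otimes M$,
- a continuous linear $*$-preserving map $Q:C_c^\infty(G)\to M$.

For all $f,k\in C_c^\infty(G)$ and $h\in C_c^\infty(G\times G)$, we require in norm, as $\hbar\to0$:

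- **(Q1)** $Q(f)=O(1)$, $\ Q(f)Q(k)=Q(fk)+o(1)$, and $\liminf\|Q(f)\|>0$ if $f\ne0$;
- **(Q2)** $[Q(f),Q(k)]=i\hbar\,Q(\{f,k\})+O(\hbar^2)$;
- **(Q3)** $[\Delta Q(f),Q^{(2)}(h)]=i\hbar\,Q^{(2)}(\{f\circ m,h\})+o(\hbar)$.

The quantization is *of order two* if the remainder in (Q2) always has the form $\hbar^2Q(c)+o(\hbar^2)$, for some $c\in C_c^\infty(G)$ depending on $f$ and $k$. ▲

**Remark 2.4.** The definition covers locally compact quantum groups. It also covers arbitrary C\*-bialgebras, by passing to the bidual.

Condition (Q3) says that $\Delta$ quantizes the Poisson map $m$. It follows from (Q1) and (Q2) whenever the coproduct has an expansion to first order. By this we mean that, given $f$ and $h$, there are $F_0,F_1\in C_c^\infty(G\times G)$, with $F_0=f\circ m$ near the support of $h$, such that both products of $\Delta Q(f)-Q^{(2)}(F_0+\hbar F_1)$ with $Q^{(2)}(h)$ are $o(\hbar)$.

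We verify the axioms for bicrossed products in Proposition 5.1, and for quantum $E(2)$ in Proposition 6.2.

When proving obstructions, we replace $I$ by a sequence tending to $0$.

**Lemma 2.5.** *For every compact $K\subset G$ there is a continuous seminorm $\nu$ on $C_K^\infty(G)$, independent of $\hbar$, such that*
$$\|Q(f)\|\le\nu(f),\qquad \|[Q(f),Q(k)]-i\hbar Q(\{f,k\})\|\le\hbar^2\nu(f)\nu(k).$$
*The remainder in* (Q3)*, divided by $\hbar$, is bounded in the same way by seminorms of $f$ and $h$. Moreover, $Q^{(2)}(h)Q^{(2)}(h')=Q^{(2)}(hh')+o(1)$.*

*Proof.* The bounds follow from the Banach–Steinhaus theorem for linear and bilinear maps on Fréchet spaces. For the last statement, expand $h$ and $h'$ in elementary tensors and use (Q1) and dominated convergence. ∎

## 3. Monodromy of the dressing action

**Definition 3.1.** In the setting of Notation 2.2, let $y:[0,1]\to\mathfrak g_2$ be smooth. A *trajectory* of $y$ is a solution $g:[0,1]\to G_1$ of $\dot g=\rho_{y(t)}(g)$. We call $y$ a *loop* if the solution of $\dot u=yu$, $u(0)=e$, in the simply connected group of $\mathfrak g_2$, satisfies $u(1)=e$.

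The action $\rho$ is *univalent* [P] if every trajectory of every loop is closed. It is *unramified* if, for some $\varepsilon>0$, this holds for the loops with $\sup_t\|y(t)\|\le\varepsilon$. ▲

Trajectories are not required to lie in a fixed compact set. In our examples, smaller and smaller loops have non-closed trajectories further and further away.

Fix a quantization of a Poisson–Lie group $G$. The Hamiltonian vector field of $f$ is $\{\,\cdot\,,f\}$. The next lemma shows how the coproduct detects the dressing action.

**Lemma 3.2.** *Let $(f_t)_{0\le t\le1}$ be a smooth path of real functions in $C_K^\infty(G)$, with Hamiltonian flow $\phi_t$. Define unitaries $U_t\in M$ by $i\hbar\,\dot U_t=Q(f_t)U_t$ and $U_0=1$.*

1. *For $c\in C_c^\infty(G)$, we have $U_t^*Q(c)U_t=Q(c\circ\phi_t)+o(1)$.*
2. *Let $g$ be a trajectory of $t\mapsto d_ef_t$, and put $x_t=(g(t),g(t)^{-1})$. There is a diffeomorphism $\Phi$ from a neighbourhood $\mathcal O$ of $x_0$ onto a neighbourhood of $x_1$, with $\Phi(x_0)=x_1$, such that*
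$$\Delta(U_1)\,Q^{(2)}(h)\,\Delta(U_1)^*=Q^{(2)}(h\circ\Phi^{-1})+o(1)\qquad\text{for all } h\in C_c^\infty(\mathcal O).$$

*Proof.* We start with the second statement. Since $m$ is a Poisson map and $\pi(e)=0$, the Hamiltonian vector field of $f_t\circ m$ is tangent to $m^{-1}(e)$. At $(g,g^{-1})$, the differential of $f_t\circ m$ in the first variable is $(d_ef_t)^R$. By (2.3), $x_t$ is therefore an integral curve.

Hence the Hamiltonian flow $\Phi_t$ of $f_t\circ m$ is defined for $0\le t\le1$ on a neighbourhood $\mathcal O$ of $x_0$. For $h\in C_c^\infty(\mathcal O)$, put $h_t=h\circ\Phi_t^{-1}$. This is a smooth path of functions supported in a fixed compact set, and $\dot h_t=\{f_t\circ m,h_t\}$. The derivative of $\Delta(U_t)^*Q^{(2)}(h_t)\Delta(U_t)$ has norm
$$\Big\|Q^{(2)}(\{f_t\circ m,h_t\})-\frac1{i\hbar}[\Delta Q(f_t),Q^{(2)}(h_t)]\Big\|.$$
By (Q3) and Lemma 2.5, this tends to $0$ boundedly. Integrate over $t$ and take $\Phi=\Phi_1$.

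The first statement follows from the same computation on $G$, using (Q2). ∎

**Theorem 3.3.** *If a Poisson–Lie group has a quantization, its dressing action is unramified. If it has a quantization of order two, its dressing action is univalent.*

*Proof.* Fix a compact neighbourhood $K$ of $e$. Choose a linear map $\xi\mapsto f_\xi$ from $\mathfrak g^*$ to the real functions in $C_K^\infty(G)$, such that $d_ef_\xi=\xi$.

Let $\xi(t)$ be a loop, and let $u(t)$ be the corresponding closed path in the simply connected group of $\mathfrak g^*$. Choose a smooth homotopy $u(s,t)$ with
$$u(1,t)=u(t),\qquad u(0,t)=u(s,0)=u(s,1)=e.$$
Put $\xi(s,t)=(\partial_tu)u^{-1}$ and $\eta(s,t)=(\partial_su)u^{-1}$. Then
$$\partial_t\eta=\partial_s\xi+[\xi,\eta],\qquad \eta(s,0)=\eta(s,1)=0.\tag{3.1}$$

We first lift the homotopy to Hamiltonians. Let $f(s,t)=f_{\xi(s,t)}$, and let $\phi_{s,t}$ be its flow in the variable $t$. Define
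$$k(s,t)=\int_0^t\partial_sf(s,\tau)\circ\phi_{s,\tau}\circ\phi_{s,t}^{-1}\,d\tau.\tag{3.2}$$
These functions are supported in $K$ and satisfy
$$\partial_tk=\partial_sf+\{f,k\},\qquad k(s,0)=0.\tag{3.3}$$
Applying $d_e$ and comparing with (3.1), we get $d_ek=\eta$. In particular,
$$d_ek(s,1)=0.\tag{3.4}$$

Next we quantize. Put $a=Q(f)/i\hbar$ and $b=Q(k)/i\hbar$. By (3.3),
$$R:=\partial_sa-\partial_tb+[a,b]=-\hbar^{-2}\big([Q(f),Q(k)]-i\hbar Q(\{f,k\})\big).$$
So $\|R\|\le\nu(f)\nu(k)$, independently of $\hbar$. Define unitaries $U(s,t)$ and $B(s)$ by
$$\partial_tU=aU,\quad U(s,0)=1,\qquad \dot B=b(s,1)B,\quad B(0)=1.$$
A direct differentiation gives
$$\partial_t\big(U^*(\partial_sU-bU)\big)=U^*RU,$$
and the expression being differentiated vanishes at $t=0$. Hence $Y(s):=B(s)^*U(s,1)$ satisfies
$$\dot Y=Y\int_0^1U^*RU\,dt,\qquad Y(0)=1.$$
Write $Y=Y(1)$. Since $R$ is skew-adjoint, we obtain for all $T\in M\otimes M$ that
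$$\|\Delta(Y)T\Delta(Y)^*-T\|\le\int_0^1\!\!\int_0^1\|[\Delta(U^*RU),T]\|\,ds\,dt.\tag{3.5}$$

Suppose now that the loop has a trajectory $g$ with $g(1)\ne g(0)$. Lemma 3.2 applies to $U(1,1)$ and $g$. The unitary $B(1)^*$ is the propagator of the Hamiltonian $-k(1-s,1)$. By (3.4), the lemma applies to it as well, with the constant trajectory $g(1)$. Composing, we get a local diffeomorphism $\Psi$ which moves the point $x_0=(g(0),g(0)^{-1})$ and satisfies
$$\Delta(Y)Q^{(2)}(h)\Delta(Y)^*=Q^{(2)}(h\circ\Psi^{-1})+o(1)$$
for $h$ supported near $x_0$.

Take a real $h=h_1\otimes h_2\ne0$ with support so small that $(h\circ\Psi^{-1})\,h=0$. Put $T=Q^{(2)}(h)$ and $T'=\Delta(Y)T\Delta(Y)^*$. By (Q1), $\|T\|$ is bounded and $\liminf\|T\|>0$. By Lemma 2.5, $T'T=o(1)$. Since $T$ is self-adjoint,
$$\|T-T'\|\,\|T\|\ge\|T^2-T'T\|=\|T\|^2+o(1).$$
Together with (3.5), this yields
$$\|T\|\le\int_0^1\!\!\int_0^1\|[\Delta(U^*RU),T]\|\,ds\,dt+o(1).\tag{3.6}$$
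It remains to show that (3.6) is impossible in the two cases of the theorem.

Assume first that $\sup\|\xi(t)\|\le\varepsilon$, with $\varepsilon$ small. Take $u(s,t)=\exp(s\log u(t))$. Then $\xi(s,t)$ and $\partial_s\xi(s,t)$ are $O(\varepsilon)$, and the flows $\phi_{s,t}^{\pm1}$ are bounded in every $C^r$-norm, uniformly over all such loops. By (3.2), $\nu(f)\nu(k)\le C\varepsilon^2$, where $C$ depends neither on the loop nor on the trajectory. The integral in (3.6) is then at most $2C\varepsilon^2\|T\|$. This is a contradiction once $2C\varepsilon^2<1$.

Finally, let the loop be arbitrary and the quantization of order two. For fixed $(s,t)$, we have $R=Q(c)+o(1)$ for some $c$. By Lemma 3.2,
$$U^*RU=Q(c\circ\phi_{s,t})+o(1).$$
By (Q3), the integrand in (3.6) tends to $0$. It is uniformly bounded, so the integral tends to $0$, and we again have a contradiction. ∎

**Remark 3.4.** The first statement still holds if the bracket in (Q2) is replaced by Poisson structures $\pi_\hbar$ converging to $\pi$ in the $C^\infty$-topology, at any rate. One uses the flow of $\pi_\hbar$ in (3.2). The resulting functions $k_\hbar$ converge to $k$, and by Lemma 2.5 the second part of Lemma 3.2 holds for convergent families of Hamiltonians. So the obstruction cannot be avoided by perturbing the Poisson structure.

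## 4. Complex Lie bialgebras and matched pairs

In the complex case, factorization fails only along a hypersurface. All monodromy then comes from small loops.

**Proposition 4.1.** *Let $\mathfrak h=\mathfrak g_1\oplus\mathfrak g_2$ be a matched pair of complex Lie algebras such that $\mathfrak g_2$ contains no non-zero central element of $\mathfrak h$. Let $G_1$ be connected and as in Notation 2.2. Then $\rho$ is unramified if and only if $G_1$ is part of a matched pair $G_1,G_2\subset H$ of connected Lie groups with the given Lie algebras.*

*Proof.* If the matched pair exists, $\rho$ is the restriction of the action of $G_2$ on $H/G_2$ to the open subset $G_1$. So it is univalent.

Conversely, suppose that $\rho$ is unramified. Let $\varphi_i:\tilde G_i\to\tilde H$ be the homomorphisms between the simply connected groups, and write $G_1=\tilde G_1/\Lambda$. The group $\tilde G_1\times\tilde G_2$ acts on $\tilde H$ by left and right multiplication. The orbit of $x$ is open exactly when the holomorphic function
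$$\det\big(\operatorname{pr}_1\circ\operatorname{Ad}_{x^{-1}}|_{\mathfrak g_1}\big)$$
does not vanish at $x$. Its zero set $E$ is empty or a hypersurface. The complement $\Omega$ is connected, and hence is a single orbit. Therefore
$$\mu:\tilde G_1\times\tilde G_2\to\Omega,\qquad \mu(g,v)=\varphi_1(g)\varphi_2(v)^{-1},$$
is the universal covering. Its deck group is
$$S=\{(a,b)\mid\varphi_1(a)=\varphi_2(b)\}\cong\pi_1(\Omega).$$

We claim that $S\subset\Lambda\times\tilde G_2$. Since $\tilde H$ is simply connected, general position shows that $\pi_1(\Omega)$ is normally generated by meridians around the smooth points of $E$. Let $x$ be such a point. The tangent space $T_xE$ contains $\mathfrak g_1\cdot x$, so $y\cdot x$ is transverse to $E$ for some $y\in\mathfrak g_2$. For small $r>0$, a meridian is then given by
$$\gamma(t)=\exp(re^{2\pi it}y)\,x=\exp\big(r(e^{2\pi it}-1)y\big)\,\gamma(0).$$
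Lift it to $(g(t),v(t))$. By (2.2), $g$ is a trajectory of the loop $2\pi ire^{2\pi it}y$. For $r$ small enough, its image in $G_1$ is closed. So the corresponding deck transformation lies in $\Lambda\times\tilde G_2$. This subgroup is normal, and the claim follows.

The group $Z=\varphi_1(\Lambda)$ acts trivially on $\mathfrak h$, so it is central in $\tilde H$. By the claim, $\Lambda\times\tilde G_2$ is an $S$-invariant closed submanifold. Its image $P=Z\varphi_2(\tilde G_2)$ is therefore a closed submanifold of $\Omega$. Being a locally closed subgroup, $P$ is closed in $\tilde H$, and its Lie algebra is $\mathfrak g_2$. The closure of $Z$ is central and contained in $P$. By our assumption on the centre, $Z$ is discrete.

Put $H=\tilde H/Z$ and $G_2=P/Z$. The claim gives $\varphi_1^{-1}(P)=\Lambda$. Hence multiplication $G_1\times G_2\to H$ is an injective local diffeomorphism, onto the conull open set $\Omega/Z$. In particular, $G_1$ is locally closed, and thus closed, in $H$. ∎

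Combining this with Theorem 3.3, we get the following.

**Corollary 4.2.** *Let $G$ be a connected Poisson–Lie group whose tangent Lie bialgebra is complex. Suppose that $\mathfrak g^*$ contains no non-zero central element of $\mathfrak d$, as is the case when $\mathfrak g=[\mathfrak g,\mathfrak g]$. If $G$ has a quantization, then $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ exponentiates to a matched pair $G,G^*\subset D$.*

## 5. Bicrossed products as quantizations

Let $\mathfrak h=\mathfrak g_1\oplus\mathfrak g_2$ and $G_1$ be as in Notation 2.2. Put $A_g=\operatorname{pr}_2\circ\operatorname{Ad}_{g^{-1}}|_{\mathfrak g_2}$. The *split extension* is the group $G=\mathfrak g_2^*\rtimes G_1$, with product
$$(p,g)(p',g')=(p+p'\circ A_g,\ gg')$$
and Poisson bracket
$$\{f,k\}=\langle p,[\partial f,\partial k]\rangle-\rho_{\partial f}k+\rho_{\partial k}f.\tag{5.1}$$
Here $\partial f\in\mathfrak g_2$ is the derivative in $p$.

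This is a Poisson–Lie group, see [EY]. Indeed, on functions of $g$ and linear functions of $p$, multiplicativity reduces to the following two consequences of (2.1):
$$\rho_y(gg')=\rho_y(g)\,g'+g\,\rho_{A_gy}(g'),\qquad A[y,z]=[Ay,Az]-\rho_y(Az)+\rho_z(Ay).$$

The quantization map in the next proposition is the usual one for groupoid algebras, see [LR, S]. We give the proof because we need (Q2) and (Q3). No completeness is assumed.

**Proposition 5.1.** *Let $G_1,G_2\subset H$ be a matched pair of Lie groups. Then $\mathfrak g_2^*\rtimes G_1$ has a quantization in which $(M,\Delta)$ is the bicrossed product locally compact quantum group, for all $0<\hbar\le1$.*

*Proof.* Write $s\cdot g=p_1(sg)$. Recall from [BSV2], Section 6, that $M$ acts on $L^2(G_2\times G_1)$. It is generated by the left translations $\lambda_s$ and the operators $\pi_1(F)$ of multiplication by $F(t\cdot g)$. The coproduct sends $\pi_1(F)$ to the operator given by $F(gg')$. Further,
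$$\Delta(\lambda_s)=(\lambda_s\otimes1)(\pi_1\otimes\iota)\big(g\mapsto\lambda_{p_2(sg)}\big).$$
Writing $f(p,g)=\int e^{-i\langle p,y\rangle}\hat f(y,g)\,dy$, we define
$$Q(f)=\int_{\mathfrak g_2}\lambda_{\exp(\hbar y/2)}\,\pi_1(\hat f(y,\cdot))\,\lambda_{\exp(\hbar y/2)}\,dy.$$
This map is $*$-preserving and bounded uniformly in $\hbar$.

For $\xi\in C_c(\mathfrak g_2\times G_1)$, consider the vectors $(\exp\hbar z,g)\mapsto\hbar^{-\dim G_2/2}\xi(z,g)$. The matrix coefficients of $Q(f)$ between such vectors converge to those of convolution by $\hat f$ in the variable $z$. Hence $\liminf\|Q(f)\|\ge\|f\|_\infty$.

We treat $G$ and $G\times G$ together. Let $(L,X)$ be $(G_2,G_1)$ or $(G_2\times G_2,G_1\times G_1)$. In both cases, the Poisson bracket on $\mathfrak l^*\times X$ is given by (5.1). For $b:X\to L$ and $F:X\to\mathbb C$, define $T(b,F)$ by
$$\langle T(b,F)\xi,\eta\rangle=\int_{L\times X}F(t\cdot x)\,\xi(t,x)\,\overline{\eta(b(t\cdot x)t,x)}\,dt\,dx.$$
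For the maps $b$ used below, $(t,x)\mapsto(b(t\cdot x)t,x)$ is a measure preserving bijection modulo null sets. So $\|T(b,F)\|\le\|F\|_\infty$. We have
$$\lambda_s\pi_1(F)=T(s,F),\qquad \Delta(\lambda_s\pi_1(F))=T(b_s,F(gg')),\qquad b_s(g,g')=(s,p_2(sg)).$$
Moreover, $T(b,F)T(b',F')=T(b'',F'')$, where
$$b''(x)=b(b'(x)\cdot x)\,b'(x),\qquad F''(x)=F(b'(x)\cdot x)\,F'(x).\tag{5.2}$$

Call a family of operators *smooth* if it has the form
$$\int_{\mathfrak l}T(\exp\hbar z,K_\hbar(z,\cdot))\,dz+O(\hbar^\infty).$$
Here $K$ is smooth in $(\hbar,z,x)$ up to $\hbar=0$, is supported over a compact subset of $X$, and decreases rapidly in $z$ together with all its derivatives. Its *symbol* is $\int e^{-i\langle p,z\rangle}K_\hbar(z,x)\,dz$. If the symbol vanishes to order $j$ at $\hbar=0$, the family is $O(\hbar^j)$. By (5.2), $Q(h)$ and $Q^{(2)}(h)$ are smooth families whose symbol at $\hbar=0$ is $h$.

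Let $(S,S')$ be $(Q(f),Q(h))$ or $(\Delta Q(f),Q^{(2)}(h))$. Let $K$ be the kernel of $S'$, and write
$$S=\int_{\mathfrak g_2}T(b_{\exp\hbar y},F_\hbar(y,\cdot))\,dy+O(\hbar^\infty),$$
where $b_s=s$ in the first case. The derivative $\sigma_y(x)$ of $b_{\exp\tau y}(x)$ at $\tau=0$ is $y$, respectively $(y,A_gy)$. So the function
$$\tilde f(p,x)=\int e^{-i\langle p,\sigma_y(x)\rangle}F_0(y,x)\,dy$$
is $f$, respectively $f\circ m$.

In the products $SS'$ and $S'S$, insert a cutoff $\chi(\hbar y,\hbar z)$ with small support, equal to $1$ near $0$. This changes them by $O(\hbar^\infty)$ and keeps $x$ in a compact subset of $X$. By (5.2), the two products become $\iint\chi\,T(\exp\hbar w_j,a_j)\,dy\,dz$, for $j=1,2$, with
$$\exp\hbar w_1=b_{\exp\hbar y}(\exp\hbar z\cdot x)\exp\hbar z,\qquad a_1=F_\hbar(y,\exp\hbar z\cdot x)\,K_\hbar(z,x),$$
$$\exp\hbar w_2=\exp\hbar z\;b_{\exp\hbar y}(x),\qquad a_2=F_\hbar(y,x)\,K_\hbar(z,b_{\exp\hbar y}(x)\cdot x).$$
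We have $w_j=\hbar^{-1}W_j(\hbar y,\hbar z,x)$, where $W_j$ is smooth and $W_j(0,z,x)=z$. So on the support of the cutoff, $z\mapsto w_j$ is a change of variables. It and its inverse are smooth up to $\hbar=0$, with polynomially bounded derivatives. Making this substitution in the matrix coefficients, we see that both products are smooth families, with symbols
$$\iint\chi\,e^{-i\langle p,w_j\rangle}a_j\,dy\,dz.$$

At $\hbar=0$ we have $w_j=\sigma_y+z$, and both symbols equal $\tilde fh$. This completes the proof of (Q1). Next,
$$w_1-w_2=\hbar\big([\sigma_y,z]+\rho_z\sigma_y\big)+O(\hbar^2),\qquad a_1-a_2=\hbar\big(K_0\,\rho_zF_0-F_0\,\rho_{\sigma_y}K_0\big)+O(\hbar^2).$$
So the coefficient of $\hbar$ in the symbol of $[S,S']$ is
$$\iint e^{-i\langle p,\sigma_y+z\rangle}\Big(-i\langle p,[\sigma_y,z]+\rho_z\sigma_y\rangle F_0K_0+K_0\,\rho_zF_0-F_0\,\rho_{\sigma_y}K_0\Big)\,dy\,dz.$$
By (5.1), this equals $i\{\tilde f,h\}$. We get (Q2) and (Q3), both with remainder $O(\hbar^2)$. ∎

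**Corollary 5.2.** *Let $\mathfrak h=\mathfrak g_1\oplus\mathfrak g_2$ and $G_1$ be as in Proposition 4.1. The following are equivalent.*

1. *The Poisson–Lie group $\mathfrak g_2^*\rtimes G_1$ has a quantization.*
2. *It has a quantization by locally compact quantum groups.*
3. *$G_1$ is part of a matched pair $G_1,G_2\subset H$ of Lie groups with the given Lie algebras.*

*Proof.* By Proposition 5.1, it only remains to prove that 1 implies 3. By (5.1), the linear functions $\langle p,y\rangle$ identify $\mathfrak g_2$ with a Lie subalgebra of $\mathfrak g^*$. At $(p_0,g_0)$, the right invariant form $y^R$ is the differential of
$$(p,g)\mapsto\langle p-p_0\circ A_{gg_0^{-1}},\,y\rangle.$$
By (2.3) and (5.1), the dressing vector field of $y$ projects to the vector field $\rho_y$ on $G_1$, and its $p$-component is linear in $p$. Hence every trajectory in $G_1$ lifts to a dressing trajectory in $G$. By Theorem 3.3, the action of $\mathfrak g_2$ on $G_1$ is unramified, and Proposition 4.1 applies. ∎

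## 6. Examples

### 6.1 Lie bialgebras of dimension three

For $\kappa\in\mathbb C\setminus\{0\}$, let $G_\kappa=\mathbb R\times\mathbb C$, with
$$(\theta,n)(\theta',n')=(\theta+\theta',\ e^{\kappa\theta}n'+e^{-\kappa\theta'}n),\qquad \{\theta,n\}=-i\kappa n,\qquad\{n,\bar n\}=0.$$
The Poisson tensor is the wedge product of two commuting vector fields. Multiplicativity is checked on the coordinates; the cross terms in $\{n\circ m,\bar n\circ m\}$ cancel because $\kappa\cdot\overline{(-i\kappa)}$ is imaginary. The tangent Lie bialgebra is $\mathfrak g_\kappa=\mathbb RH\oplus\mathbb C$, with
$$[H,P]=2\kappa P,\qquad\delta(H)=0,\qquad\delta(P)=H\wedge(-i\kappa P)\qquad(P\in\mathbb C).$$
For $\kappa=(1+i)/2$, this is the example of the Introduction, up to a factor $2$ in $\delta$ that can be absorbed in $\hbar$.

**Proposition 6.1.** *Put $\theta_0=2\pi\operatorname{Im}\kappa/|\kappa|^2$. If a Poisson–Lie group $G$ with tangent Lie bialgebra $\mathfrak g_\kappa$ has a quantization, then the canonical homomorphism $G_\kappa\to G$ sends $(\theta_0,0)$ to $e$. In particular, if $\kappa\notin\mathbb R\cup i\mathbb R$, no such $G$ has a quantization.*

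*Proof.* The covectors $\operatorname{Re}(\zeta\,dn)$, $\zeta\in\mathbb C$, form an abelian subalgebra of $\mathfrak g_\kappa^*$. Their right invariant extensions are $\operatorname{Re}\big(\zeta e^{\kappa\theta}(dn-\kappa n\,d\theta)\big)$. By (2.3), the equations of a trajectory are
$$\dot\theta=\operatorname{Im}(\kappa\zeta e^{\kappa\theta}n),\qquad \dot n=-i\kappa n\,\operatorname{Re}(\kappa\zeta e^{\kappa\theta}n).$$
For $r>0$, put
$$\zeta(t)=-\frac{2\pi}{\kappa^2r}\,e^{-2\pi it},\qquad\theta(t)=\theta_0t,\qquad n(t)=r\,e^{(2\pi i-\kappa\theta_0)t}.$$
Then $\kappa\zeta e^{\kappa\theta}n=-2\pi/\kappa$, and both equations hold.

Since $\int_0^1\zeta\,dt=0$, we have a loop, and it is arbitrarily small when $r$ is large. The trajectory runs from $(0,r)$ to $(0,r)(\theta_0,0)$. Its image in $G$ is a trajectory, which for large $r$ must be closed by Theorem 3.3. This proves the first statement.

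Finally, $(\theta_0,0)$ acts on the ideal $\mathbb C\subset\mathfrak g_\kappa$ by $e^{2\kappa\theta_0}$. If $\kappa\notin\mathbb R\cup i\mathbb R$, this number has modulus different from $1$. So $(\theta_0,0)$ is non-trivial in every Lie group with Lie algebra $\mathfrak g_\kappa$. ∎

For $\kappa=i$, the group $G_\kappa$ is the universal cover of the Euclidean motion group $E(2)$. Its quotient by the central subgroup generated by $(d\pi,0)$ is the $d$-fold cover. Here the obstruction is sharp.

**Proposition 6.2.** *The $d$-fold cover of $E(2)$, for $1\le d\le\infty$, has a quantization if and only if $d\le2$.*

*Proof.* Necessity is Proposition 6.1, with $\theta_0=2\pi$. The case $d=1$ follows from the case $d=2$ by restricting $Q$.

For $d=2$ we use Woronowicz's quantum group [W], with $q=e^{-\hbar}$. Its algebra is the crossed product generated by a unitary $V$ and a normal operator $N$, where $VNV^*=qN$ and $N$ has spectrum $\{z:|z|\in q^{\mathbb Z}\}\cup\{0\}$. We have $\Delta(V)=V\otimes V$, and the normal operator $\Delta(N)$ extends $V\otimes N+N\otimes V^*$. Define
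$$Q\Big(\sum_ke^{ik\theta}f_k(n)\Big)=\sum_{|k|\le1/\hbar}V^kf_k(q^{-k/2}N).$$
This map is $*$-preserving. Using the dual action, we get $\liminf\|Q(f)\|\ge\|f_k\|_\infty$ for every $k$.

The product of the operators corresponding to $e^{ik\theta}F(n)$ and $e^{il\theta}F'(n)$ corresponds to
$$e^{i(k+l)\theta}\,F(e^{\hbar l/2}n)\,F'(e^{-\hbar k/2}n).\tag{6.1}$$
Taylor's formula and the rapid decrease of the Fourier coefficients give (Q1) and (Q2). The remainder in (Q2) is even $O(\hbar^3)$, so the condition for order two holds.

For (Q3), write $T=Q^{(2)}$. Let $A=\operatorname{Re}(\zeta\Delta(N))$ and $a=\operatorname{Re}(\zeta\,n\circ m)$. The range of $T(h)$ lies in the domains of $N\otimes1$ and $1\otimes N$. So (6.1) gives
$$AT(h)=T(ah)+O(\hbar),\qquad[A,T(h)]=i\hbar\,T(\{a,h\})+O(\hbar^2).\tag{6.2}$$
These estimates pass to the pair $(e^{iA},e^{ia})$. For the first, differentiate $e^{isA}T(e^{i(1-s)a}h)$ in $s$. For the second, use the first, its adjoint and
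$$[e^{iA},T(h)]=i\int_0^1e^{isA}[A,T(h)]e^{i(1-s)A}\,ds.$$
By (6.1), the estimates (6.2) also hold for the pair $((V\otimes V)^k,e^{ik(\theta+\theta')})$, when $|k|\le1/\hbar$. All constants are polynomial in $\zeta$ and $k$.

Now $\Delta Q(f)$ is a superposition of the operators $(V\otimes V)^k\exp\big(i\operatorname{Re}(q^{-k/2}\zeta\Delta(N))\big)$, with rapidly decreasing coefficients $\hat f_k(\zeta)$. The Leibniz rule and dominated convergence give (Q3). ∎

### 6.2 Complex simple Lie algebras

**Proposition 6.3.** *Let $\mathfrak g$ be a complex Lie bialgebra containing non-zero elements $X,Y$ with*
$$[X,Y]=Y,\qquad\delta(X)=\alpha\,X\wedge Y,\qquad\delta(Y)=\beta\,X\wedge Y,\qquad(\alpha,\beta)\ne(0,0).$$
*If a Poisson–Lie group $G$ with tangent Lie bialgebra $\mathfrak g$ has a quantization, then $\exp(2\pi iX)=e$ in $G$.*

*Proof.* Let $\Pi:\tilde G\to\Lambda^2\mathfrak g$ be the holomorphic $1$-cocycle with derivative $\delta$ on the simply connected group. Formula (2.3) reads $\rho_\xi(g)=\Pi(g)(\cdot,\xi)\cdot g$. The cocycle identity gives
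$$\Pi(\exp bY\exp\sigma X)=\big(\alpha(e^\sigma-1)+\beta b\big)\,X\wedge Y.$$
The coefficient is unbounded. So there are $g_0$ with $\Pi(g_0)=(C-\alpha)X\wedge Y$ and $|C|$ arbitrarily large. For such $g_0$,
$$\Pi(\exp(\sigma X)g_0)=(Ce^\sigma-\alpha)\,X\wedge Y.$$

Choose $\xi_0\in\mathfrak g^*$ with $\xi_0(X)=0$ and $\xi_0(Y)=1$. Then $g(t)=\exp(2\pi itX)g_0$ is a trajectory of $c(t)\xi_0$, where
$$c(t)=\frac{2\pi i}{Ce^{2\pi it}-\alpha}.$$
When $|C|>|\alpha|$, we have
$$\int_0^1c(t)\,dt=\oint_{|w|=1}\frac{dw}{w(Cw-\alpha)}=0.$$
So $c(t)\xi_0$ is a loop, and it tends uniformly to $0$ as $C\to\infty$. Theorem 3.3 gives the conclusion. ∎

**Corollary 6.4.** *Let $\mathfrak g$ be a complex simple Lie algebra of rank at least two, equipped with a non-zero complex multiple of the Drinfeld–Jimbo cobracket. No Poisson–Lie group with tangent Lie bialgebra $\mathfrak g$ has a quantization.*

*Proof.* On Chevalley generators, $\delta(h_j)=0$ and $\delta(e_j)$ is a non-zero multiple of $h_j\wedge e_j$. So Proposition 6.3 applies to $X=h_j/2$ and $Y=e_j$. The Cartan matrix has an entry $a_{jk}=-1$. For this $j$, the element $\exp(\pi ih_j)$ acts on $e_k$ by $-1$. It is therefore non-trivial in every group with Lie algebra $\mathfrak g$. ∎

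In rank one, the argument excludes $SL_2(\mathbb C)$ but not $PGL_2(\mathbb C)$. The corollary does not concern the Drinfeld doubles of compact quantum groups, such as the quantum Lorentz group of Podleś and Woronowicz. These deform a different, non-holomorphic Poisson structure, whose dressing action is complete.

### 6.3 Some other examples

Let $\mathfrak h$ have a basis $X,Y,Z$ with $[X,Y]=Y$, $[X,Z]=dZ$ and $[Y,Z]=0$, where $d\in\mathbb R\setminus\mathbb Z$. Take $\mathfrak g_1=\langle X,Z\rangle$ and $\mathfrak g_2=\langle X+Y\rangle$.

Over $\mathbb R$, this is the first one-parameter family of matched pairs in [BSV2], Section 8.1. It exponentiates, and Proposition 5.1 gives a quantization. Over $\mathbb C$, we have
$$\exp(2\pi iX)=\exp(2\pi i(X+Y))\ne e$$
in every group with Lie algebra $\mathfrak h$. So the matched pair does not exponentiate; compare [VV2], Section 3. By Corollary 5.2, no other construction can replace the missing bicrossed product: none of the connected groups $\mathfrak g_2^*\rtimes G_1$ has a quantization.

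Finally, consider $SU(1,1)$ with the standard Poisson structure, given by $\mathfrak{sl}_2(\mathbb C)=\mathfrak{su}(1,1)\oplus(\mathfrak a\oplus\mathfrak n)$. Here $AN$ consists of the upper triangular matrices with positive diagonal. A matrix lies in $SU(1,1)AN$ exactly when its first column satisfies $|z_1|>|z_2|$, and the first column of its $SU(1,1)$-factor is then a positive multiple of $(z_1,z_2)$.

Let $x\in SU(1,1)$ have first column $(\sqrt2,1)$, and consider the closed path
$$u(t)=\begin{pmatrix}1&\sqrt2\,(e^{2\pi it}-1)\\0&1\end{pmatrix}\in AN.$$
The first column of $u(t)x$ is $(\sqrt2e^{2\pi it},1)$. By (2.2), we obtain a trajectory of a loop, and this trajectory generates $\pi_1(SU(1,1))$. Its lift to any proper connected cover is not closed. By Theorem 3.3, none of these covers has a quantization of order two. This applies in particular to the metaplectic group and to the universal cover of $SL_2(\mathbb R)$, with this Poisson structure.
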